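\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A direct method for functionals of eigenvalues]{A direct method for functionals of Laplace and Steklov eigenvalues on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Petrides: in a conformal class on a surface, minimizing sequences for a monotone function of finitely many Laplace or Steklov eigenvalues converge, up to bubbling, to smooth minimizers. The two problems are treated together. The regularity of the limit comes from a Caccioppoli inequality and linear elliptic estimates. No Palais--Smale sequence, subdifferential calculus or $\eps$-regularity theorem is needed.
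\end{abstract}

\maketitle

The maximization of eigenvalues among the metrics of a surface goes back to Hersch \cite{hersch}. Since the work of Nadirashvili \cite{nad} on the Laplacian and of Fraser and Schoen \cite{fs} on the Steklov problem, it has been tied to harmonic maps and minimal surfaces. Within a conformal class, the unknown is a measure. Weak limits of measures are easy to obtain, and the difficulty is to show that they are smooth.

\medskip

This difficulty has been approached in three main ways.
\begin{itemize}
\item One can solve a regularized problem and prove estimates on the special optimizing sequence that it produces. See \cite{p14,p18,p19,knpp,v25} for one eigenvalue and \cite{pcl,pcs} for combinations of eigenvalues.
\item Petrides \cite{P} treats \emph{every} minimizing sequence of a combination of eigenvalues. He perturbs it into a Palais--Smale sequence by Ekeland's principle, and compares the resulting eigenfunctions with local harmonic replacements. This relies on $\eps$-regularity estimates that are uniform in the dimension of the target \cite{preg}, and on the bubble trees built in \cite{p18,p19}.
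\item One can pass to the limit first, as proposed by Kokarev \cite{kok}, and then study the optimal measure $\mu$. If $H^1\to L^2(\mu)$ is compact, its smoothness is proved in \cite{ks,as}. Vinokurov \cite{V} removed this assumption and obtained a short existence proof for a single eigenvalue. He computes the Clarke subdifferential of an eigenvalue at the edge of the essential spectrum, and uses the regularity theory of harmonic maps into the sphere of $\ell^2$ and the bubbling analysis of \cite{v25,vhigh}.
\end{itemize}

We prove the main theorem of \cite{P} along the third route, and \cite{V} is the closest earlier work. From it we take the general scheme, the boundedness of $\mu$ as a form on $H^1$, and the use of compact perturbations and trace class operators to produce a map $\Phi$ into $\ell^2$. The simplifications are the following.
\begin{itemize}
\item The functional is never differentiated. We only use that the eigenvalues of the limit cannot all be increased at once, and one weak limit replaces the first variation formula (Claim \ref{cl:variation}).
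\item The regularity theory of harmonic maps is replaced by a three-line Caccioppoli inequality (Claim \ref{cl:cacc}). It is the same for the Laplace and Steklov problems, for one or several eigenvalues, and for any number of coordinates. Gehring's lemma then makes the equation subcritical.
\item The bubble tree is obtained without iterated blow-up or analysis of necks. We split the mass into as many pieces as possible and rescale each piece once.
\end{itemize}
Besides Sobolev inequalities, basic functional analysis and linear elliptic theory, we only quote Gehring's lemma and the Hartman--Wintner lemma. Both are stated where they are used.

\medskip

In Section \ref{sec1} we state the theorem and deduce it from three propositions on compactness, regularity and gluing. They are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}.

\section{The relaxed variational problem}\label{sec1}

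\subsection{Notations and main theorem}
Let $(\Sigma,g)$ be a compact connected Riemannian surface. We speak of the \emph{closed case} if $\partial\Sigma=\emptyset$ and of the \emph{boundary case} otherwise. The \emph{bubble} $\B$ is the round sphere in the closed case and the flat disk in the boundary case. We identify it conformally with $\PP\cup\{\infty\}$, where $\PP$ is the plane or the closed upper half-plane.

Throughout, $M$ is a disjoint union of finitely many bubbles and of at most one copy of $\Sigma$. In the closed case, $S=M$ and $dv$ is the area measure. In the boundary case, $S=\partial M$ and $dv$ is the length measure. All measures on $M$ are non-negative, finite and carried by $S$. We write $D(\varphi)=\int_M|\nabla\varphi|^2$ and $\mu(f)=\int f\,d\mu$, and we set
\begin{equation}\label{eq:minmax}
\lambda_k(\mu)=\inf_{W}\ \max_{\varphi\in W\setminus\{0\}}\frac{D(\varphi)}{\mu(\varphi^2)},\qquad \lambda(\mu)=(\lambda_1(\mu),\dots,\lambda_m(\mu)).
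\end{equation}
Here $m\geq1$ is fixed, and $W$ runs over the $(k+1)$-dimensional spaces of Lipschitz functions on which $\mu(\varphi^2)$ is positive definite. We identify a conformal metric with its area measure, or boundary length measure, normalized to have mass one. Then $\lambda_k$ is its renormalized Laplace, or Steklov, eigenvalue.

Let $F:[0,\infty)^m\to\R\cup\{+\infty\}$ be continuous, finite on $(0,\infty)^m$ and non-increasing in each variable. Set
$$E(\mu)=F(\lambda(\mu)),\qquad I_F(M)=\inf E,$$
where the infimum is over the smooth conformal metrics on $M$. Let $I_{F,a}(\Sigma)$ be the same infimum for $F(0,\dots,0,\lambda_{a+1},\dots,\lambda_m)$. As in \cite{P}, $a_F\in\{1,\dots,m\}$ denotes the least $a$ such that $I_F(\Sigma)<I_{F,a}(\Sigma)$, which is assumed to exist.

A \emph{blow-up} of $M$ is a sequence of maps $T_n(z)=x_n+\alpha_nz$, $z\in\PP$, where $x_n\in S$ converges and $\alpha_n>0$ tends to $0$. It is written in a conformal chart at $\lim x_n$, one chart being fixed for each point. It is defined on any compact subset of $\PP$ for $n$ large. Two blow-ups are \emph{separated} if
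\begin{equation}\label{eq:sep}
\frac{d(x_n,x_n')}{\alpha_n+\alpha_n'}+\frac{\alpha_n}{\alpha_n'}+\frac{\alpha_n'}{\alpha_n}\to+\infty .
\end{equation}
The following is the MW$\star$ bubble tree convergence of \cite[Definition 2.1]{P}.

\begin{defi}\label{def:tree}
Probability measures $\mu_n$ on $\Sigma$ \emph{bubble tree converge} if there are pairwise separated blow-ups $T^1,\dots,T^l$, $l\geq0$, with the following properties, where $T^0_n=\mathrm{id}_\Sigma$.
\begin{itemize}
\item For $0\leq j\leq l$, $(T_n^j)^*\mu_n$ converges against compactly supported continuous functions to the sum of a non-atomic measure $\mu^j$ and of finitely many atoms.
\item $\mu^j\neq0$ for $j\geq1$, and the masses of $\mu^0,\dots,\mu^l$ add up to $1$.
\end{itemize}
The limit is the measure $\mu=(\mu^0,\dots,\mu^l)$ on $\widetilde\Sigma=\Sigma\sqcup\B_1\sqcup\dots\sqcup\B_l$, where $\Sigma$ is left out if $\mu^0=0$.
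\end{defi}

We call a measure \emph{regular} if it has a smooth density $V$ which is positive, except in the closed case at finitely many conical points. At such a point, $V\sim c|z|^{2k}$ with $c>0$ and $k\in\mathbb N$.

We will see that the eigenvalues are bounded. Hence every minimizing sequence has a subsequence to which the next statement applies.

\begin{theo}[{\cite[Theorem 1.1]{P}}]\label{theo:main}
Let $(\mu_n)$ be a minimizing sequence of metrics for $I_F(\Sigma)$ such that $\lambda(\mu_n)\to\kappa=(\kappa_1,\dots,\kappa_m)$, and let $I$ be the number of coordinates of $\kappa$ that vanish. Assume that
\begin{equation}\label{eq:H}
F\text{ is not constant on }\kappa+(0,\delta)^m\text{ for any }\delta>0.\tag{H}
\end{equation}
Then a subsequence bubble tree converges to a regular measure $\mu$ on a surface $\widetilde\Sigma$ with $s$ connected components, and
$$E(\mu)=I_F(\widetilde\Sigma)=I_F(\Sigma),\qquad s\leq I+1\leq a_F .$$
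In particular, if $a_F=1$ and $I_F(\Sigma)<I_F(\B)$, a subsequence converges weakly-$\star$ to a regular minimizer on $\Sigma$.
\end{theo}

\begin{rem}
Condition \eqref{eq:H} holds if $\nabla F(\kappa)\neq0$. It holds for every $\kappa$ if $F$ is constant on no open set. It is not written in \cite[Theorem 1.1]{P}, but the proof there uses non-degeneracy through the normalization $\sum_i\lambda_i^\eps t_i^\eps=1$, where $t_i^\eps=-\partial_iF$.

Such a condition cannot be omitted. Take $m=1$ and $F(x)=\max(b-x,0)^2$, with $b>0$ smaller than the renormalized first eigenvalue of $g$. Then $a_F=1$, and every density uniformly close to a constant is a minimizer. So minimizing sequences can converge to non-smooth densities. In our proof, the convergence and the bound on $s$ do not use \eqref{eq:H}. The assumption $F\in\mathcal C^1$ of \cite{P} is not needed.
\end{rem}

\subsection{Extension to non-atomic measures}
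Let $\cM$ be the set of non-atomic probability measures, on all the surfaces $M$ as above, that give positive mass to each connected component. We use three elementary facts.

\medskip

\noindent\textbf{(a)} For $R\geq 2r$, the logarithmic cut-off function equal to $1$ on the ball $B(x,r)$ and to $0$ outside $B(x,R)$ has energy at most $C/\log(R/r)$. Consequently, if $\mu\in\cM$ and $Z$ is a finite set, a Lipschitz function can be cut off near $Z$ with an arbitrarily small error for the form $D(\varphi)+\mu(\varphi^2)$.

\smallskip

\noindent\textbf{(b)} If $\varphi_0,\dots,\varphi_k$ are Lipschitz, $\varphi_i\varphi_j=0$ for $i\neq j$ and $\mu(\varphi_i^2)>0$, then
$$\lambda_k(\mu)\leq\max_i D(\varphi_i)/\mu(\varphi_i^2).$$
So $\lambda_k$ is finite on $\cM$, and $\lambda_{s-1}=0$ on a surface with $s$ components.

\smallskip

\noindent\textbf{(c)} Let $\mu\in\cM$ satisfy $\mu(\varphi^2)\leq C\|\varphi\|_{H^1}^2$ for all Lipschitz $\varphi$. Then the identity extends to a bounded map $H^1(M)\to L^2(\mu)$, and $H^1$ functions may be used in \eqref{eq:minmax}. Moreover
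\begin{equation}\label{eq:norm}
\|\varphi\|_{H^1}^2\leq C\left(D(\varphi)+\mu(\varphi^2)\right).
\end{equation}
Indeed, let $\bar\varphi$ be the mean value of $\varphi$ on each component. The Poincar\'e inequality gives $\mu((\varphi-\bar\varphi)^2)\leq CD(\varphi)$, so the right-hand side of \eqref{eq:norm} controls $\bar\varphi$.

\subsection{Reduction to three propositions}
Inequalities between vectors are meant coordinate by coordinate.

\begin{prop}[Compactness]\label{prop:compact}
Let $\mu_n\in\cM$ satisfy $\liminf\lambda_m(\mu_n)>0$. Then there is $\mu\in\cM$ such that, along a subsequence, $\limsup\lambda_k(\mu_n)\leq\lambda_k(\mu)$ for all $k$. If the $\mu_n$ are measures on $\Sigma$, this subsequence bubble tree converges to $\mu$.
\end{prop}

\begin{prop}[Regularity]\label{prop:regular}
Let $\mu\in\cM$ satisfy $\lambda_m(\mu)>0$. Assume that there are no $\mu'\in\cM$ and $t>1$ with $\lambda(\mu')\geq t\lambda(\mu)$. Then $\mu$ is regular.
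\end{prop}

\begin{prop}[Gluing]\label{prop:glue}
Let $\mu\in\cM$ have a smooth density on $M$. Then there are smooth conformal metrics $\mu_n$ on $\Sigma$ with $\liminf\lambda_k(\mu_n)\geq\lambda_k(\mu)$ for $1\le k\leq m$. There are also such metrics on $M$.
\end{prop}

Proposition \ref{prop:compact} and (b) show that $\lambda_m$ is bounded on $\cM$, as announced.

\begin{proof}[Proof of Theorem \ref{theo:main}]
By continuity, $F(\kappa)=I_F(\Sigma)$. If $\kappa_a=0$, then
$$I_{F,a}(\Sigma)\leq\lim F(0,\dots,0,\lambda_{a+1}(\mu_n),\dots,\lambda_m(\mu_n))=F(\kappa)=I_F(\Sigma).$$
Hence $\kappa_{a_F}>0$, so that $I+1\leq a_F$ and $\kappa_m>0$. By Proposition \ref{prop:compact}, a subsequence bubble tree converges to a measure $\mu\in\cM$ on some $\widetilde\Sigma$, with $\lambda(\mu)\geq\kappa$. Since $\lambda_{s-1}(\mu)=0$, we get $s\leq I+1$. Let
$$t_\star=\sup\{t\ ;\ \lambda(\mu')\geq t\kappa\text{ for some }\mu'\in\cM\}\in[1,+\infty).$$
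By Proposition \ref{prop:compact} this supremum is attained. By Proposition \ref{prop:regular}, \emph{every} $\mu'\in\cM$ with $\lambda(\mu')\geq t_\star\kappa$ is regular.

Suppose that $t_\star>1$, and apply Proposition \ref{prop:glue} to such a $\mu'$. We obtain a smooth metric on $\Sigma$ whose eigenvalues satisfy $y_k>\kappa_k$ for $I<k\leq m$. This also holds for $1\leq k\leq I$, because $\Sigma$ is connected and so $y_k>0$. Since $F(y)\geq I_F(\Sigma)=F(\kappa)$, the monotone function $F$ is constant on $\prod_k[\kappa_k,y_k]$. This contradicts \eqref{eq:H}.

Hence $t_\star=1$, and $\mu$ is regular. Finally,
$$E(\mu)\leq F(\kappa)=I_F(\Sigma)\leq I_F(\widetilde\Sigma)\leq E(\mu).$$
The second inequality follows from Proposition \ref{prop:glue} applied to the smooth metrics on $\widetilde\Sigma$. The third follows from its last sentence applied to $\mu$.

If $a_F=1$, then $\widetilde\Sigma$ is $\Sigma$ or $\B$, and $I_F(\Sigma)<I_F(\B)$ excludes $\B$. Then $\mu^0$ has mass $1$, so it is the weak-$\star$ limit of $\mu_n$.
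\end{proof}

\section{Convergence of sequences of measures}\label{sec2}

We prove Proposition \ref{prop:compact}, in the spirit of the concentration-compactness method of Lions \cite{lions}. We pass to subsequences freely. By (b), the surface carrying $\mu_n$ has at most $m$ components, so we may assume that it is a fixed surface $M$.

\subsection{Maximal splitting of the mass}
A \emph{splitting of size $q$} consists of a subsequence and of Lipschitz functions $\chi_n^1,\dots,\chi_n^q:M\to[0,1]$, each $\chi^j_n$ being supported in one component independent of $n$, such that
$$\chi_n^i\chi_n^j=0\ \ (i\neq j),\qquad D(\chi_n^j)\to0,\qquad \mu_n(\{\chi_n^j=1\})\to m_j>0,\qquad \sum_j m_j=1 .$$
The indicator functions of the components whose mass does not tend to $0$ form a splitting. By (b), a splitting of size $q$ gives $\lambda_{q-1}(\mu_n)\to0$, so $q\leq m$. We fix a splitting of maximal size, and let $\mu_n^j$ be the restriction of $\mu_n$ to $\{\chi_n^j=1\}$.

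\begin{cl}\label{cl:dicho}
There is no subsequence with points $y_n$ and radii satisfying $R_n/r_n\to+\infty$, along which both $\mu_n^j(B(y_n,r_n))$ and $\mu_n^j(M\setminus B(y_n,R_n))$ are bounded below by a positive constant.
\end{cl}

\begin{proof}
Otherwise, cut $B(y_n,R_n)\setminus B(y_n,r_n)$ into $N_n\to+\infty$ concentric annuli whose ratios of radii also tend to $+\infty$. One of them has mass at most $1/N_n$. By (a), there are cut-off functions $\eta_n$, equal to $1$ on the inner side of this annulus, and $\eta_n'$, equal to $1$ on its outer side, such that $\eta_n\eta_n'=0$ and $D(\eta_n)+D(\eta_n')\to0$. Replacing $\chi_n^j$ by the two functions $\chi_n^j\eta_n$ and $\chi_n^j\eta_n'$ gives a splitting of size $q+1$.
\end{proof}

\begin{cl}\label{cl:piece}
For each $j$, either $\mu_n^j$ or its pull-back by some blow-up converges to a non-atomic measure of mass $m_j$.
\end{cl}

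\begin{proof}
Since $\mu_n^j$ has no atom, there is $\alpha_n>0$ such that every ball of radius $\alpha_n$ centered on $S$ carries at most half of its mass, while some ball $B(x_n,2\alpha_n)$, $x_n\in S$, carries more than half. The $\alpha_n$ are bounded. We have
$$\lim_{R\to+\infty}\limsup_{n}\mu_n^j\big(M\setminus B(x_n,R\alpha_n)\big)=0,\qquad
\lim_{\eps\to0}\limsup_n\ \sup_{y\in S}\mu_n^j\big(B(y,\eps\alpha_n)\big)=0 .$$
Indeed, if the first limit fails, a diagonal subsequence contradicts Claim \ref{cl:dicho} with $y_n=x_n$ and $r_n=2\alpha_n$. If the second fails, Claim \ref{cl:dicho} is contradicted with $R_n=\alpha_n$.

If $\alpha_n$ is bounded below, the weak limit of $\mu_n^j$ has no atom by the second property. If $\alpha_n\to0$, we use the blow-up $x_n+\alpha_nz$. The limit has mass $m_j$ by the first property and no atom by the second.
\end{proof}

\subsection{The tree of bubbles}
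If two of these blow-ups are not separated, then along a subsequence the quantity in \eqref{eq:sep} is bounded and $T_n^{-1}\circ T_n'$ converges to a similarity. We can then use the same blow-up for both pieces. We are left with pairwise separated blow-ups $T^1,\dots,T^l$. Let
$$\widehat M=M\sqcup\B_1\sqcup\dots\sqcup\B_l ,$$
and let $T_n$ be the identity on $M$ and $T_n^j$ on $\B_j$. The sum of the limits given by Claim \ref{cl:piece} is a non-atomic probability measure $\mu$ on $\widehat M$, which charges every $\B_j$.

Let $Z\subset\widehat M$ be the finite set made of the points $\infty\in\B_j$, the points $\lim x_n^j\in M$, and the finite limits of $(T_n^i)^{-1}(x_n^j)$ in $\B_i$ for $i\neq j$. Then
\begin{equation}\label{eq:inj}
\text{for every open }\Omega\Subset\widehat M\setminus Z,\ T_n\text{ is a conformal embedding of }\Omega\text{ for $n$ large.}
\end{equation}
Indeed, $T_n^j$ converges locally uniformly to a point of $Z\cap M$. If $i\neq j$, $\lim x^i_n=\lim x^j_n$ and $\alpha_n^j\leq\alpha_n^i$, then by \eqref{eq:sep} the map
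$$(T_n^i)^{-1}\circ T_n^j(z)=\frac{x_n^j-x_n^i}{\alpha_n^i}+\frac{\alpha_n^j}{\alpha_n^i}\,z$$
converges locally uniformly to a point of $Z\cap\B_i$.

Any weak limit of $T_n^*\mu_n$ on $\widehat M\setminus Z$ is at least $\mu$, because $\mu_n\geq\sum_j\mu_n^j$. Its mass is at most $1$ by \eqref{eq:inj}. Since $\mu(\widehat M\setminus Z)=1$, we conclude that
\begin{equation}\label{eq:conv}
T_n^*\mu_n\to\mu\quad\text{weakly on }\widehat M\setminus Z .
\end{equation}
The weak limits of $\mu_n$ and of $(T_n^j)^*\mu_n$ therefore differ from $\mu$ only by atoms in $Z$. For $M=\Sigma$, this is the convergence of Definition \ref{def:tree}. Removing from $\widehat M$ the components of zero mass, we have $\mu\in\cM$.

\subsection{Upper semi-continuity}
We argue as in \cite{kok}. Let $b>\lambda_k(\mu)$, and let $W$ be a space as in \eqref{eq:minmax} on which the quotient is smaller than $b$. By (a), we may assume that its elements vanish near $Z$. By \eqref{eq:inj}, the functions $\varphi\circ T_n^{-1}$, $\varphi\in W$, extended by $0$, are Lipschitz on $M$ and have the same energy as $\varphi$. By \eqref{eq:conv}, their norms in $L^2(\mu_n)$ converge to the norm of $\varphi$ in $L^2(\mu)$. Since $W$ has finite dimension, $\lambda_k(\mu_n)<b$ for $n$ large. Proposition \ref{prop:compact} is proved.

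\section{Regularity of optimal measures}\label{sec3}

We prove Proposition \ref{prop:regular}. Let $\mu$ be a measure on $M$ as in its statement, and write $\lambda_k=\lambda_k(\mu)$. We use the sign convention $\Delta=-\operatorname{div}\nabla$.

\subsection{Local stability}
The next claim is a version of the selection of good points in \cite{p18,knpp}. There is no bad point here, because $\mu$ has no atom.

\begin{cl}\label{cl:stable}
Every point of $M$ has a neighborhood $U$ such that
\begin{equation}\label{eq:stable}
\lambda_m\,\mu(\varphi^2)\leq D(\varphi)\qquad\text{for all Lipschitz $\varphi$ with compact support in $U$.}
\end{equation}
\end{cl}

\begin{proof}
Otherwise, every neighborhood of some point $x$ supports a function with $D(\varphi)<\lambda_m\mu(\varphi^2)$. By (a), it can be chosen to vanish near $x$. We can thus find $m+1$ such functions with disjoint supports, which contradicts (b).
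\end{proof}

Take a partition of unity $\sum\rho_i^2=1$ subordinate to these neighborhoods. Then $\lambda_m\mu(\varphi^2)\leq\sum D(\rho_i\varphi)\leq C\|\varphi\|_{H^1}^2$. So (c) applies, and \eqref{eq:stable} extends to $H^1$ functions with compact support in $U$.

The map $H^1\to L^2(\mu)$ commutes with multiplication by smooth functions and with composition by a Lipschitz map $G$, also for $\ell^2$-valued functions. Indeed, if Lipschitz functions $\varphi_j$ converge to $\varphi$ in $H^1$, then $G(\varphi_j)\to G(\varphi)$ weakly in $H^1$, while $G(\varphi_j)$ converges in $L^2(\mu)$ to $G$ applied to the image of $\varphi$.

Let $\mathcal L$ be the set of positive numbers among $\lambda_1,\dots,\lambda_m$. For $\lambda\in\mathcal L$, let $K_\lambda\subset H^1(M)$ be the kernel of the quadratic form
$$Q_\lambda(\varphi)=D(\varphi)-\lambda\mu(\varphi^2).$$
At this stage, $K_\lambda$ could be trivial or infinite dimensional. By \eqref{eq:norm}, the $L^2(\mu)$ norm is equivalent to the $H^1$ norm on $K_\lambda$, and we use it as the Hilbert norm of $K_\lambda$.

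\subsection{Construction of a map by eigenfunctions}

\begin{cl}\label{cl:variation}
Let $h\in L^\infty(S)$ satisfy $h\geq0$ and $\int_S h\,dv=1$. Then there are $\lambda\in\mathcal L$ and $\phi\in K_\lambda$ such that $\mu(\phi^2)\leq1\leq\int_S h\phi^2dv$.
\end{cl}

\begin{proof}
Let $\mu_t=(1-t)\mu+t\,h\,dv\in\cM$ for $0<t<1$. By the assumption on $\mu$, there is $k\leq m$ with $\lambda:=\lambda_k>0$ such that $\lambda_k(\mu_t)\leq\lambda$ along a sequence $t\to0$.

Let $N\subset H^1$ be a subspace of maximal dimension on which $Q=Q_\lambda$ is negative definite. By \eqref{eq:minmax}, $\dim N\leq k$. Let $P$ be its $Q$-orthogonal complement, so that $H^1=N\oplus P$ and $Q\geq0$ on $P$. By the Cauchy--Schwarz inequality, every $\phi\in P$ with $Q(\phi)=0$ belongs to $K_\lambda$.

Every $(k+1)$-dimensional space meets $P\setminus\{0\}$. So there is $\phi_t\in P$ with $\mu_t(\phi_t^2)=1$ and $D(\phi_t)\leq\lambda+t^2$. Then
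\begin{equation}\label{eq:Q}
0\leq Q(\phi_t)\leq t^2+\lambda\left(1-\mu(\phi_t^2)\right)=t^2+\frac{\lambda t}{1-t}\left(\int_S h\phi_t^2dv-1\right).
\end{equation}
By \eqref{eq:norm}, a subsequence converges to some $\phi\in P$, weakly in $H^1$ and strongly in $L^2(S,dv)$. Dividing \eqref{eq:Q} by $t$ gives $\int_S h\phi^2dv\geq1$. We also get $Q(\phi_t)\to0$. Non-negative continuous quadratic forms are weakly lower semi-continuous, so $Q(\phi)=0$ and $\mu(\phi^2)\leq1$.
\end{proof}

\begin{cl}\label{cl:map}
There is a finite or countable family of pairwise orthogonal non-zero functions $\phi_i\in K_{\Lambda_i}$, $\Lambda_i\in\mathcal L$, such that $\Phi=(\phi_i)$ belongs to $H^1(M,\ell^2)$ and
$$|\Phi|\leq1\text{ on }M,\qquad |\Phi|=1\text{ on }S,\text{ both $dv$-a.e. and $\mu$-a.e.}$$
\end{cl}

With $\Lambda=\operatorname{diag}(\Lambda_i)$, the map $\Phi$ then satisfies
\begin{equation}\label{eq:Phi}
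\int_M\nabla\Phi\cdot\nabla\xi=\int\Lambda\Phi\cdot\xi\,d\mu\qquad\text{for all }\xi\in H^1(M,\ell^2).
\end{equation}

\begin{proof}
\textbf{Step 1: $|\Phi|\geq1$ on $S$.} This is the usual separation argument (see \cite{nad,kok,P,as}), applied with trace class operators as in \cite{V}. Let $\mathcal A$ be the set of families $A=(A_\lambda)_{\lambda\in\mathcal L}$ of non-negative trace class operators on the spaces $K_\lambda$ such that $\sum\operatorname{tr}A_\lambda\leq1$. It is convex, and it is weakly-$\star$ compact because the trace class is the dual of the space of compact operators.

Diagonalizing, we write $A=\sum\phi_i\otimes\phi_i$ with orthogonal eigenfunctions $\phi_i$ such that $\sum\mu(\phi_i^2)\leq1$. We set $f_A=\sum\phi_i^2\in L^1(S,dv)$. For $h\in L^\infty(S)$,
$$\int_S hf_A\,dv=\sum_\lambda\operatorname{tr}(A_\lambda B_\lambda),$$
where $B_\lambda$ represents the form $\int_S h\varphi^2dv$ on $K_\lambda$. This operator is compact by Rellich's theorem. Hence $\{f_A\ ;\ A\in\mathcal A\}$ is a convex and weakly compact subset of $L^1(S,dv)$, and it contains $0$.

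If it did not meet the closed convex set $\{f\geq1\}$, the Hahn--Banach theorem would give $h\in L^\infty(S)$ with
$$0\leq\sup_{A\in\mathcal A}\int_S hf_A\,dv<\inf_{f\geq1}\int_S hf\,dv .$$
Then $h\geq0$, and the infimum is $\int_S h\,dv$, which we may normalize to $1$. This contradicts Claim \ref{cl:variation}. So $f_A\geq1$ for some $A$. The corresponding map $\Phi=(\phi_i)$ is in $H^1(M,\ell^2)$ and satisfies \eqref{eq:Phi}. Moreover $\mu(|\Phi|^2)\leq1$, and $|\Phi|\geq1$ $dv$-a.e. on $S$.

\medskip

\noindent\textbf{Step 2: equality.} Let $\omega=|\Phi|$. The function $(1-\omega)_+$ is zero in the closed case and belongs to $H^1_0(M)$ in the boundary case. In both cases it vanishes $\mu$-a.e. Since $\mu(\omega^2)\leq1$, we get $\omega=1$ $\mu$-a.e.

As in \cite[Claim 2.2]{P}, we test \eqref{eq:Phi} with $\xi=(1-\omega^{-1})_+\Phi$, which vanishes $\mu$-a.e. Using $|\nabla\Phi|\geq|\nabla\omega|$, we find
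$$0=\int_{\{\omega>1\}}\left((1-\omega^{-1})|\nabla\Phi|^2+\omega^{-1}|\nabla\omega|^2\right)\geq D\big((\omega-1)_+\big).$$
By \eqref{eq:norm}, $(\omega-1)_+=0$.
\end{proof}

\subsection{The Caccioppoli inequality}
The next claim is the key estimate. It rests on the identity $\Phi\cdot(\Phi-c)=\frac12|\Phi-c|^2$ for unit vectors, familiar from the proofs of energy convexity in \cite{cm,P}. Thanks to the factor $\frac12$, the nonlinear term is absorbed by \eqref{eq:stable}, with no smallness assumption.

\begin{cl}\label{cl:cacc}
Let $U$ be as in Claim \ref{cl:stable}. For every $\eta\in\mathcal C_c^\infty(U)$ and every unit vector $c\in\ell^2$,
$$\int_M\big|\nabla\big(\eta(\Phi-c)\big)\big|^2\leq\frac{2\lambda_m}{\min\mathcal L}\int_M|\nabla\eta|^2|\Phi-c|^2 .$$
\end{cl}

\begin{proof}
Let $w=\Phi-c$. We test \eqref{eq:Phi} with $\eta^2\Lambda^{-1}w$, and then use \eqref{eq:stable} and $\Lambda_i\leq\lambda_m$:
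\begin{align*}
\sum_i\frac1{\Lambda_i}\left(D(\eta w_i)-\int_M|\nabla\eta|^2w_i^2\right)&=\int\eta^2\,\Phi\cdot w\,d\mu\\
&=\frac12\int\eta^2|w|^2d\mu\leq\frac12\sum_i\frac{D(\eta w_i)}{\Lambda_i}.
\end{align*}
The last term is absorbed by the left-hand side.
\end{proof}

We pass to higher integrability in the classical way (compare \cite{hkl} for minimizing maps). We use the local form of Gehring's lemma \cite[Chapter V]{gia}: \emph{let $O\subset\R^2$ be open, and let $f\in L^2(O)$ be non-negative and satisfy
\begin{equation}\label{eq:RH}
\left(\fint_{B_r}f^2\right)^{1/2}\leq C\fint_{B_{2r}}f
\end{equation}
for all concentric disks $B_r\subset B_{2r}\Subset O$. Then $f\in L^p_{loc}(O)$ for some $p>2$.}

\begin{cl}\label{cl:gehring}
There is $p>2$ such that $|\nabla\Phi|\in L^p(M)$.
\end{cl}

\begin{proof}
We work with the flat metric of a conformal chart contained in some $U$, and set $f=|\nabla\Phi|$. Let $B_r$ and $B_{2r}$ be disks, or half-disks in the boundary case, centered at a point of $S$. Let $\bar\Phi$ be the mean value of $\Phi$ on $B_{2r}$.

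The Poincar\'e inequality $\int_{B_{2r}}|\Phi-\bar\Phi|\leq Cr\int_{B_{2r}}f$ is proved by integration along segments, so it holds for $\ell^2$-valued maps. The Sobolev and trace inequalities for the scalar function $|\Phi-\bar\Phi|\in W^{1,1}$ then give
$$\|\Phi-\bar\Phi\|_{L^2(B_{2r})}+r\fint_{S\cap B_{2r}}|\Phi-\bar\Phi|\leq C\int_{B_{2r}}f .$$
Since $|\Phi|=1$ a.e. on $S$, some value $c$ of $\Phi$ on $S\cap B_{2r}$ is a unit vector with $r|c-\bar\Phi|\leq C\int_{B_{2r}}f$. Hence $\|\Phi-c\|_{L^2(B_{2r})}\leq C\int_{B_{2r}}f$. Claim \ref{cl:cacc}, with $\eta=1$ on $B_r$, $\eta$ supported in $B_{2r}$ and $|\nabla\eta|\leq 2/r$, gives \eqref{eq:RH}. This settles the closed case.

In the boundary case, $\Phi$ is harmonic in the interior, so $f$ is locally bounded there and satisfies the mean value inequality. Near a boundary point, extend $f$ by even reflection and consider any disk $B_r(x)$. If $B_{2r}(x)$ does not meet the boundary line, \eqref{eq:RH} follows from the mean value inequality. If it meets the line at $x'$, then $B_r(x)\subset B_{3r}(x')$ and $B_{6r}(x')\subset B_{8r}(x)$. So \eqref{eq:RH} always holds with $B_{8r}$ on the right-hand side. Covering $B_r$ by a bounded number of disks of radius $r/8$ centered in $B_r$, we recover \eqref{eq:RH} itself, and Gehring's lemma applies.
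\end{proof}

\subsection{Smoothness and positivity of the density}
We may assume that $2<p<4$. Let $u=\frac12|\Phi|^2$. Testing \eqref{eq:Phi} with $\zeta\Phi$, for $\zeta$ smooth, gives
\begin{equation}\label{eq:u}
\int\zeta\,(\Lambda\Phi\cdot\Phi)\,d\mu=\int_M\left(\zeta|\nabla\Phi|^2+\nabla\zeta\cdot\nabla u\right).
\end{equation}
In the closed case, $u$ is constant. In the boundary case,
\begin{equation}\label{eq:dir}
\Delta u=-|\nabla\Phi|^2\text{ in }M,\qquad u=\tfrac12\text{ on }\partial M .
\end{equation}
Thus $u\in W^{2,p/2}(M)$, and the right-hand side of \eqref{eq:u} equals $\int_{\partial M}\zeta\,\partial_\nu u\,dv$. Since $\min\mathcal L\leq\Lambda\Phi\cdot\Phi\leq\lambda_m$ $\mu$-a.e., the measure $\mu$ has a density $V$ with respect to $dv$. In particular, the image of an $H^1$ function in $L^2(\mu)$ is its usual restriction to $S$. We obtain, in the closed and boundary cases respectively,
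\begin{equation}\label{eq:V}
V=\frac{|\nabla\Phi|^2}{\Lambda\Phi\cdot\Phi}\in L^{p/2}(M),\qquad V=\frac{\partial_\nu u}{\Lambda\Phi\cdot\Phi}\in L^{p/(4-p)}(\partial M).
\end{equation}
Both exponents exceed $1$, so $H^1\to L^2(\mu)$ is compact. The spaces $K_\lambda$ therefore have finite dimension, and $\Phi$ has finitely many coordinates.

The rest is a linear bootstrap. Equation \eqref{eq:Phi} reads $\Delta\Phi=V\Lambda\Phi$ in the closed case. In the boundary case it reads $\Delta\Phi=0$ and $\partial_\nu\Phi=V\Lambda\Phi$. Recall that a right-hand side in $L^{p/2}(M)$ gives $\Phi\in W^{2,p/2}$, and that Neumann data in $L^r(\partial M)$, $r>1$, give $\Phi\in W^{1,2r}$. In both cases, \eqref{eq:V} yields $\nabla\Phi\in L^{2p/(4-p)}$. This improvement doubles $\frac12-\frac1p$, so after finitely many steps $\nabla\Phi\in L^p$ for some $p>4$.

Then $\Phi\in\mathcal C^{1,\alpha}$ for some $\alpha>0$. This is immediate in the closed case. In the boundary case, \eqref{eq:dir} gives $u\in\mathcal C^{1,\alpha}$, so the Neumann data are H\"older continuous. Finally, by \eqref{eq:dir}, \eqref{eq:V} and the Schauder estimates, $\Phi\in\mathcal C^{k,\alpha}$ implies $\Phi\in\mathcal C^{k+1,\alpha}$ for $k\geq1$. Hence $\Phi$ and $V$ are smooth.

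It remains to locate the zeros of $V$. Since $\mu\in\cM$, $V$ does not vanish identically on any component. In the boundary case, $u$ is therefore non-constant on each component. It is subharmonic and constant on the boundary, so $\partial_\nu u>0$ by Hopf's lemma, and $V>0$.

In the closed case, $|\Delta\Phi|\leq C|\nabla\Phi|$, and $\Phi$ is non-constant on each component. We use the Hartman--Wintner lemma (\cite{hw}, see \cite[Section 2.6]{jost} for systems): \emph{if a smooth non-constant map from a connected surface to $\R^N$ satisfies $|\Delta\Phi|\leq C|\nabla\Phi|$, then in a conformal coordinate centered at any point, $\partial_z\Phi=az^k+o(|z|^k)$ for some integer $k\geq0$ and some $a\in\mathbb C^N\setminus\{0\}$.} By \eqref{eq:V}, the zeros of $V$ are isolated and $V\sim c|z|^{2k}$ near each of them. Proposition \ref{prop:regular} is proved.

\section{Gluing of the bubbles}\label{sec4}

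We prove Proposition \ref{prop:glue}. Results of this kind go back to \cite{ces,fs3}. Only a lower bound on the eigenvalues is needed here, which makes the proof short.

\medskip

\noindent\textbf{Step 1: positive densities.} Let $\mu\in\cM$ have a smooth density. By \eqref{eq:norm}, $\int_S\varphi^2dv\leq C(D(\varphi)+\mu(\varphi^2))$. So if $D(\varphi)\leq b\,(\mu+\eps\,dv)(\varphi^2)$ on some space of functions, then on this space
$$(1-Cb\eps)D(\varphi)\leq b(1+C\eps)\mu(\varphi^2).$$
Hence $\liminf_{\eps\to0}\lambda_k(\mu+\eps\,dv)\geq\lambda_k(\mu)$. After normalization, this gives the required metrics on $M$. It also shows that, on $\Sigma$, it is enough to construct smooth non-negative densities.

\medskip

\noindent\textbf{Step 2: transplantation.} Let $\B_1,\dots,\B_l$ be the bubbles of $M$. Choose distinct points $p_1,\dots,p_l$ of $\Sigma$, on $\partial\Sigma$ in the boundary case. The blow-ups $T_n^j(z)=p_j+z/n$ of $\Sigma$ define $T_n$ and $Z$ as in \eqref{eq:inj}. Multiplying $\mu$ by a cut-off function that vanishes near $Z$ does not decrease the eigenvalues, and changes the mass as little as we wish. By a diagonal argument, we may thus assume that $\mu$ has compact support in $M\setminus Z$. Then $\mu_n=(T_n)_*\mu$ is a probability measure on $\Sigma$ with a smooth density.

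Suppose that $\lambda_k(\mu_n)<b$ along a subsequence. Choose $\varphi_0^n,\dots,\varphi_k^n$ orthonormal in $L^2(\mu_n)$, such that $D(\varphi)\leq b\,\mu_n(\varphi^2)$ on their span. The functions $\varphi_i^n\circ T_n$ are orthonormal in $L^2(\mu)$. By \eqref{eq:inj}, for every $\Omega\Subset M\setminus Z$ and $n$ large,
$$\int_\Omega\Big|\nabla\sum_ia_i\,\varphi_i^n\circ T_n\Big|^2\leq b\sum_ia_i^2\qquad\text{for all }a\in\R^{k+1}.$$
By \eqref{eq:norm}, applied on $M$ with small disks around $Z$ removed, a subsequence converges weakly in $H^1_{loc}(M\setminus Z)$ to functions $\varphi_0,\dots,\varphi_k$. These are orthonormal in $L^2(\mu)$ by Rellich's theorem, and $D(\sum a_i\varphi_i)\leq b\sum a_i^2$. Points are removable for functions of finite Dirichlet energy, so $\varphi_i\in H^1(M)$. Hence $\lambda_k(\mu)\leq b$. This proves Proposition \ref{prop:glue} and completes the proof of Theorem \ref{theo:main}.

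\end{document}
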